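\documentclass{amsart}
\usepackage{amssymb}
\usepackage[colorlinks = true]{hyperref}

\newcommand{\red}{{\mathrm{red}}}
\newcommand{\simc}{{\mathrm{sc}}}
\newcommand{\bk}{\Bbbk}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fz}{\mathfrak{z}}
\newcommand{\fsl}{\mathfrak{sl}}
\newcommand{\coh}{\mathsf{H}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\SL}{\mathrm{SL}}

\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Int}{Int}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\Rep}{Rep}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\tr}{tr}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}

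\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}

\title[Good filtrations for nilpotent centralizers]{Good filtrations for nilpotent centralizers:\\ a uniform proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $G$ be a connected reductive group in good characteristic. Achar and Hardesty showed, case by case, that restriction from $G$ to the reductive part of a nilpotent centralizer preserves good filtrations. We give a short uniform proof, which combines a cohomology vanishing statement with a duality coming from the Chevalley involution.
\end{abstract}

\maketitle

\section{Introduction}

Let $\bk$ be an algebraically closed field of characteristic $p>0$, and let $H \subset G$ be connected reductive groups over $\bk$. One calls $(G,H)$ a \emph{Donkin pair} if restriction from $G$ to $H$ preserves the class of modules with a good filtration.

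Assume that $p$ is good for $G$, and let $x \in \fg = \Lie(G)$ be nilpotent. Choose a cocharacter $\tau: \Gm \to G$ \emph{associated} to $x$ in the sense of~\cite[5.3]{jan:norp}; it is unique up to conjugation by the stabilizer $G^x$. The group
\[
G^x_\red = \{ g \in G^x \mid \text{$g$ centralizes $\tau(\Gm)$} \}
\]
is a Levi factor of $G^x$, and may be disconnected~\cite[5.10--5.11]{jan:norp}. The purpose of this paper is to give a simple proof of the following result.

\begin{thm}[Achar--Hardesty~{\cite[Theorem~1.1]{ah}}]\label{thm:main}
If $p$ is good for the connected reductive group $G$, then $(G,(G^x_\red)^\circ)$ is a Donkin pair for every nilpotent $x \in \fg$.
\end{thm}

Good filtrations, and hence Donkin pairs, are also defined for disconnected reductive groups whose component group has order prime to $p$~\cite{ahr}. Our argument yields the following version of the theorem as well. It is stated in~\cite[Corollary~1.2]{ah} for pretty good $p$, and is applied to the Humphreys conjecture in~\cite{ah:sccs}.

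\begin{cor}\label{cor:main}
In the setting of Theorem~\ref{thm:main}, the order of $G^x_\red/(G^x_\red)^\circ$ is prime to $p$, and $(G,G^x_\red)$ is a Donkin pair.
\end{cor}

To our knowledge, the only earlier proof of Theorem~\ref{thm:main} is the one in~\cite{ah}. It takes the explicit description of each centralizer from~\cite{ls}, and factors its embedding in $G$ into a chain of Donkin pairs. These pairs come from work of Donkin~\cite{donkin}, Mathieu~\cite{mathieu}, Brundan~\cite{brundan}, van der Kallen~\cite{vdk}, and Hague--McNinch~\cite{hm}, and in two cases from computer calculations. The problem of finding a uniform proof is raised in~\cite[Remark~1.3]{ah}.

In the proof given here, the group $H = G^x_\red$ is never identified. We make two observations about it. First, $H$ is the stabilizer of a point in an affine open orbit of a Levi subgroup on a direct summand of $\fg$. This implies that $G$-modules with a good filtration have no higher $H$-cohomology. Second, the Chevalley involution of $G$ can be corrected by an inner automorphism so that the resulting automorphism $\sigma$ preserves $H$, and $DM = (M^\sigma)^*$ fixes every simple $H$-module. If $M$ is a finite-dimensional $G$-module with a good filtration, then so is $M^\sigma \otimes M$, and therefore
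\[
\Ext^i_H(DM,M) \cong \coh^i(H, M^\sigma \otimes M) = 0 \qquad\text{for $i>0$.}
\]
By a short formal argument due to Mazorchuk and Ovsienko~\cite{mo}, this forces $M$ to have a good filtration over $H^\circ$.

Section~\ref{sec:prelim} recalls background and turns this last step into a criterion for Donkin pairs. In Section~\ref{sec:main} we prove the two observations, and deduce Theorem~\ref{thm:main} and Corollary~\ref{cor:main}.

\begin{rmk}
No result of~\cite{ah} is used below. As in that paper, we rely on the Donkin--Mathieu theorem on tensor products and Levi subgroups, and on the general theory of associated cocharacters. We also need the good filtration of $\bk[\fg]$ found by Andersen and Jantzen~\cite{aj}. The idea that the Chevalley involution should compute contragredients, including for groups attached to centralizers, is familiar from the local Langlands correspondence; see Adams--Vogan~\cite{av} and Prasad~\cite{prasad}.
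\end{rmk}

\section{Preliminaries}
\label{sec:prelim}

All groups, including centers and stabilizers, are given their reduced structure unless we say otherwise. A reductive group need not be connected. We write $\Rep(H)$ for the category of finite-dimensional rational $H$-modules; its $\Ext$-groups agree with those computed among all rational modules. The pullback of a module $M$ along an automorphism $\sigma$ is denoted by $M^\sigma$.

\subsection{Background on good filtrations}

For a connected reductive group $K$, we use the following standard facts.
\begin{itemize}
\item[(G1)] If $N$ has a good filtration, then $\coh^i(K,N) = 0$ for $i > 0$. The class of such modules is stable under direct summands, cokernels of injections, and pullback along automorphisms~\cite[II.4.13, II.4.16--17]{jan:rag}.
\item[(G2)] This class is stable under tensor products and under restriction to Levi subgroups~\cite{donkin,mathieu}.
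\item[(G3)] Let $\phi: K_1 \to K$ be a homomorphism of connected reductive groups whose scheme-theoretic kernel is central, and whose image contains the derived subgroup of $K$. Then a $K$-module has a good filtration if and only if its pullback to $K_1$ does. If $\phi$ is the inclusion of the derived subgroup, every dual Weyl module for $K_1$ is the restriction of one for $K$. See~\cite[Chapter~3]{donkin}.
\end{itemize}

Now let $H$ be a reductive group with $p \nmid |H/H^\circ|$. By~\cite[\S 3]{ahr}, $\Rep(H)$ is a highest-weight category, and its standard (resp.~costandard) objects restrict to direct sums of Weyl (resp.~dual Weyl) modules for $H^\circ$. The usual theory of tilting objects therefore applies~\cite{ringel}, \cite[\S 7]{riche}. In particular, a tilting module is determined up to isomorphism by its composition multiplicities, and $D^{\mathrm{b}}\Rep(H)$ is equivalent to the bounded homotopy category of tilting modules.

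\subsection{A criterion for Donkin pairs}

The next lemma is a version of~\cite[Corollary~6]{mo}, where it is proved for finite-dimensional algebras. We include the argument.

\begin{lem}[Mazorchuk--Ovsienko]\label{lem:mo}
Let $H$ be a reductive group with $p \nmid |H/H^\circ|$, and let $D$ be a contravariant self-equivalence of $\Rep(H)$ such that $DS \cong S$ for every simple module $S$. If $M \in \Rep(H)$ satisfies $\Ext^i_H(DM,M) = 0$ for all $i > 0$, then $M$ has a good filtration as an $H^\circ$-module.
\end{lem}
\begin{proof}
Since $D$ fixes the simple modules, it exchanges standard and costandard modules, and it preserves composition multiplicities. Hence $DQ \cong Q$ for every tilting module $Q$.

Assume that $M \ne 0$, and represent it by a bounded complex $(Q^\bullet,\partial)$ of tilting modules of least total dimension. No component of $\partial$ between indecomposable summands is an isomorphism, since otherwise we could split off a contractible complex. In other words, $\partial$ lies in the radical of the category of tilting modules, and then so does $D\partial$.

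Let $d$ be the largest integer with $Q^d \neq 0$, and choose an isomorphism $u: DQ^d \to Q^d$. The complex $D(Q^\bullet)$ lives in degrees $\ge -d$, and $Q^\bullet[2d]$ lives in degrees $\le -d$. So $u$, placed in degree $-d$, is a chain map $D(Q^\bullet) \to Q^\bullet[2d]$. It represents an element of $\Ext^{2d}_H(DM,M)$. If $d > 0$, it must be null-homotopic:
\[
u = \partial \circ a + b \circ D\partial \qquad\text{for some $a: DQ^d \to Q^{d-1}$ and $b: DQ^{d-1} \to Q^d$.}
\]
This puts the isomorphism $u$ in the radical, which is absurd. Thus $d \le 0$, and $Q^\bullet$ is a finite left resolution of $M$. Its terms have good filtrations over $H^\circ$, so $M$ has one by~(G1).
\end{proof}

\begin{prop}\label{prop:criterion}
Let $G$ be a connected reductive group, and let $H \subset G$ be a closed reductive subgroup with the following properties.
\begin{enumerate}
\item If $N \in \Rep(G)$ has a good filtration, then $\coh^i(H,N) = 0$ for all $i > 0$.\label{it:vanish}
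\item There is an automorphism $\sigma$ of $G$ preserving $H$, such that $\sigma(s)$ is $H$-conjugate to $s^{-1}$ for every semisimple element $s \in H$.\label{it:sigma}
\end{enumerate}
Then $p \nmid |H/H^\circ|$, and $(G,H^\circ)$ is a Donkin pair.
\end{prop}
\begin{proof}
The trivial module has no higher $H^\circ$-cohomology, so $\coh^i(H/H^\circ,\bk) \cong \coh^i(H,\bk)$, which vanishes for $i > 0$ by~\eqref{it:vanish}. A finite group of order divisible by $p$ has nonzero mod-$p$ cohomology in some positive degree~\cite{swan}. Hence $p \nmid |H/H^\circ|$.

For $M \in \Rep(H)$, set $DM = (M^\sigma)^*$. By~\eqref{it:sigma}, each semisimple element of $H$ has the same trace on $M$ as on $DM$. By the Jordan decomposition, so does every element of $H$. Over an algebraically closed field, the trace functions of nonisomorphic simple modules are linearly independent, so $DS \cong S$ whenever $S$ is simple.

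Let $M$ be a dual Weyl module for $G$. The $G$-module $M^\sigma \otimes M$ has a good filtration by~(G1) and~(G2). By~\eqref{it:vanish}, we have $\Ext^i_H(DM,M) \cong \coh^i(H,M^\sigma \otimes M) = 0$ for $i > 0$. Lemma~\ref{lem:mo} now shows that $M$ has a good filtration over $H^\circ$, as required.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}
\label{sec:main}

\subsection{Reduction to standard groups}\label{ss:reduction}

Let $\phi: G_\simc \to G$ be the simply connected cover of the derived subgroup, and let $Z$ be the identity component of the center of $G$, so that $G = \phi(G_\simc)Z$. The map $\phi$ induces an equivariant bijection on nilpotent elements, and it respects associated cocharacters~\cite[2.7, \S 5]{jan:norp}. Identifying $x$ with its nilpotent preimage, we obtain
\begin{equation}\label{eqn:cover}
G^x_\red = \phi\bigl((G_\simc)^x_\red\bigr) Z,
\end{equation}
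and likewise for identity components. Thus (G3) applies both to $\phi$ and to the induced map $((G_\simc)^x_\red)^\circ \to (G^x_\red)^\circ$. It shows that the theorem for $G_\simc$ implies the theorem for $G$, and that the converse holds when $G_\simc$ is the derived subgroup of $G$.

We may therefore pass to $G_\simc$, and then enlarge each factor $\SL_n$ to $\GL_n$. So assume from now on that $G$ is a product of general linear groups and simply connected quasi-simple groups not of type $\mathrm{A}$. Such a group satisfies the standard hypotheses of~\cite[2.9]{jan:norp}.

Let $\fg = \bigoplus_i \fg(i)$ be the grading defined by $\tau$, and let $L$ be the centralizer of $\tau(\Gm)$. It is a Levi subgroup with Lie algebra $\fg(0)$, and $H = G^x_\red$ is the stabilizer of $x$ in $L$. We need three known facts.
\begin{itemize}
\item[(F1)] We have $x \in \fg(2)$ and $[\fg(0),x] = \fg(2)$, and $H$ is reductive \cite[5.7--5.11]{jan:norp}, \cite[\S 2]{premet}.
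\item[(F2)] Associated cocharacters are the same as in characteristic $0$~\cite{pommerening}, \cite[\S 2]{premet}. Precisely, let $T$ be a maximal torus containing $\tau(\Gm)$, let $\fg_\Z$ be the Lie algebra of the split $\Z$-form of $(G,T)$, and let $\fg_\C = \fg_\Z \otimes \C$, again graded by $\tau$. Then the element $h = \tau \otimes 1$ of the Cartan subalgebra $X_*(T) \otimes \C$ equals $[e_0,f_0]$ for some $e_0 \in \fg_\C(2)$ and $f_0 \in \fg_\C(-2)$.
\item[(F3)] The $G$-module $\bk[\fg]$ has a good filtration~\cite[4.3--4.4]{aj}, \cite[II.4.22]{jan:rag}.
\end{itemize}

\begin{rmk}
We recall why (F3) holds. The group $G$ has a representation $V$ whose trace form on $\fg$ is nondegenerate~\cite[I.5.3]{ss}. If $I \subset \bk[G]$ is the ideal of the identity element, the functions $g \mapsto \tr_V(y(g-1))$, for $y \in \fg$, form a conjugation-stable complement to $I^2$ in $I$. We obtain equivariant maps $\Sym^{\le n}(\fg^*) \to \bk[G] \to \bk[G]/I^{n+1}$ whose composition is bijective. So each $\Sym^n(\fg^*)$ is a direct summand of $\bk[G]$, which has a good filtration under conjugation by~\cite[II.4.20]{jan:rag} and~(G2).
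\end{rmk}

\subsection{Vanishing of cohomology}

We begin with the first hypothesis of Proposition~\ref{prop:criterion}.

\begin{lem}\label{lem:vanish}
If $N \in \Rep(G)$ has a good filtration, then $\coh^i(H,N) = 0$ for all $i > 0$.
\end{lem}
\begin{proof}
By (F1), the orbit map $L \to \fg(2)$ of $x$ has surjective differential, so it identifies $L/H$ with an open subset of $\fg(2)$. This subset is affine because $H$ is reductive~\cite{richardson}. Its complement is therefore empty or of pure codimension one, and so is the zero set of a polynomial $\delta$. Since $L$ is connected, it acts on $\delta$ by a character. We thus have an increasing union of $L$-modules
\[
\bk[L/H] = \bigcup_{n \ge 0} \delta^{-n}\, \bk[\fg(2)],
\]
each of which is the tensor product of $\bk[\fg(2)]$ with a character.

As an $L$-module, $\fg(2)$ is a direct summand of $\fg$, so $\bk[\fg(2)]$ is a direct summand of $\bk[\fg]$. By (F3), (G1), and (G2), each $N \otimes \delta^{-n}\bk[\fg(2)]$ has a good filtration over $L$. Finally, induction from $H$ to $L$ is exact because $L/H$ is affine~\cite[I.5.13]{jan:rag}. Frobenius reciprocity and the tensor identity~\cite[I.4.6, I.3.6]{jan:rag} give
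\[
\coh^i(H,N) \cong \coh^i(L, N \otimes \bk[L/H]) \cong \varinjlim_n \coh^i(L, N \otimes \delta^{-n}\bk[\fg(2)]),
\]
and the right-hand side vanishes for $i>0$ by (G1).
\end{proof}

\subsection{Construction of the automorphism}

Let $s \in H$ be semisimple, and choose a maximal torus $T$ of $L$ containing $s$. It is a maximal torus of $G$, and it contains $\tau(\Gm)$. Let $\Psi$ be the set of roots $\alpha$ of $(G,T)$ with $\alpha(s) = 1$. The fixed points of $s$ in $\fg$ form a graded subalgebra $\fz$, spanned by $\Lie(T)$ and the root spaces for $\Psi$. Note that $x \in \fz(2)$.

\begin{lem}\label{lem:weyl}
There is an element $w$ of the Weyl group of $(G,T)$ such that $w(s) = s$ and $w(\tau) = -\tau$.
\end{lem}
\begin{proof}
Use the notation of (F2), and let $\fz_\C \subset \fg_\C$ be the reductive subalgebra spanned by the Cartan subalgebra and the root spaces for $\Psi$. For $y \in \fz(2)$, write $\ad(y): \fg(0) \to \fg(2)$ as a matrix, using a basis of $\fg_\Z$ made of weight vectors. Its minors of size $\dim \fg(2)$ are polynomials with integer coefficients in the coordinates of $y$. By (F1), one of them is nonzero at $x$, so it is a nonzero polynomial. Hence there exists $e \in \fz_\C(2)$ such that
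\[
[\fg_\C(0),e] = \fg_\C(2).
\]
By $\fsl_2$-theory, $e_0$ satisfies the same equation. So $e$ and $e_0$ both lie in the unique open orbit in $\fg_\C(2)$ of the complex Levi subgroup with Lie algebra $\fg_\C(0)$. This group fixes $h$, and so $h = [e,f]$ for some $f \in \fg_\C(-2)$.

The projection $\fg_\C \to \fz_\C$ along the remaining root spaces preserves degrees, fixes $h$, and commutes with $\ad(e)$. We may therefore take $f \in \fz_\C(-2)$. Now $(e,h,f)$ is a (possibly zero) $\fsl_2$-triple in $\fz_\C$, so $h$ is conjugate to $-h$ under the adjoint group of $\fz_\C$, and hence under its Weyl group. The latter is generated by the reflections in the roots $\alpha \in \Psi$, and each of these sends $s$ to $s \cdot \alpha^\vee(\alpha(s))^{-1} = s$.
\end{proof}

\begin{lem}\label{lem:sigma}
There is an automorphism $\sigma$ of $G$ preserving $H$, such that $\sigma(s)$ is $H$-conjugate to $s^{-1}$ for every semisimple element $s \in H$.
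\end{lem}
\begin{proof}
By the isomorphism theorem for reductive groups, each maximal torus is inverted by an automorphism of $G$ (a \emph{Chevalley involution}), which is unique up to inner automorphisms~\cite[II.1.13--16]{jan:rag}. Since maximal tori are conjugate, all Chevalley involutions lie in a single coset $\Theta \subset \Aut(G)$ of the group of inner automorphisms. We claim that for each semisimple $s \in H$, some $\sigma_s \in \Theta$ fixes $\tau$ and $x$ and sends $s$ to $s^{-1}$.

Take $T$, $\fz$, and $w$ as above. Compose a Chevalley involution for $T$ with conjugation by a representative of $w$. The result is an element $\theta \in \Theta$ that fixes $\tau$ and inverts $s$. It therefore preserves $\fz(2)$, as well as the centralizer $L^s$ of $s$ in $L$, whose Lie algebra is $\fz(0)$. Since $s$ is semisimple, taking $s$-fixed points in (F1) gives $[\fz(0),x] = \fz(2)$. Thus $x$ lies in the unique open $L^s$-orbit in $\fz(2)$, and $\theta$ must preserve this orbit. Choose $l \in L^s$ with $\Ad(l)(d\theta(x)) = x$. Then $\sigma_s = \Int(l) \circ \theta$ has the claimed properties.

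Let $\sigma = \sigma_1$ be the automorphism attached to the identity element. It fixes $\tau$ and $x$, so it preserves $H$. For any semisimple $s \in H$, we can write $\sigma = \Int(g) \circ \sigma_s$ with $g \in G$. Then $g$ also fixes $\tau$ and $x$, which means that $g \in H$; and we have $\sigma(s) = g s^{-1} g^{-1}$.
\end{proof}

\subsection{End of the proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
After the reduction in \S\ref{ss:reduction}, Lemmas~\ref{lem:vanish} and~\ref{lem:sigma} are exactly the hypotheses of Proposition~\ref{prop:criterion} for $H = G^x_\red$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:main}]
Let $G$ be arbitrary again, and let $H = G^x_\red$. By~\eqref{eqn:cover}, $H/H^\circ$ is the quotient of the component group of $(G_\simc)^x_\red$ by the image of a central subgroup of $G_\simc$. The center of $G_\simc$ is a finite subgroup of a torus, so its order is prime to $p$. The condition $p \nmid |H/H^\circ|$ is thus unaffected by the reduction in \S\ref{ss:reduction}, and it holds by Proposition~\ref{prop:criterion}.

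We finish as in~\cite[\S 2.1]{ah}. If $M$ is a dual Weyl module for $G$ and $\Delta$ is a standard $H$-module, then
\[
\Ext^1_H(\Delta,M) \cong \Ext^1_{H^\circ}(\Delta,M)^{H/H^\circ}.
\]
This vanishes by Theorem~\ref{thm:main}, because $\Delta$ is a direct sum of Weyl modules for $H^\circ$. Hence $M$ has a good filtration over $H$.
\end{proof}

\end{document}
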